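\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,times}
\usepackage{enumitem}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}

\title{Approximation Algorithms for Weighted $3$-Matroid Intersection\\ and Degree-Bounded Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

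\begin{abstract}
Weighted $k$-matroid intersection asks for a heaviest set that is independent in each of $k$ given matroids. For $k=3,4,5$, the best known approximation ratio has been essentially $k-1$ since 2010. We first show that local search on squared weights achieves ratio $\frac{k+1}{2}+\eps$ for every $k$, even for $k$-matchoids. This extends Berman's guarantee for set packing to arbitrary matroids.

Our main result is a deterministic $(\frac95+\eps)$-approximation for weighted $3$-matroid intersection. The algorithm is local search on the weights $w^{5/4}$. Its analysis uses branching exchanges in which one matroid selects the entering elements and the other two select the leaving elements. The same ratio holds for the edge sets of a general graph that satisfy degree bounds and are independent in an arbitrary matroid. For monotone submodular objectives we obtain $\frac{14}{5}+\eps$ for three matroids and $\frac{k+3}{2}+\eps$ for $k$-matchoids.
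\end{abstract}

\section{Introduction}

A maximum-weight common independent set of two matroids can be found in polynomial time. With three matroids the problem is APX-hard. It then contains weighted $3$-dimensional matching, the maximum asymmetric traveling salesman path problem, and degree-bounded forests in bipartite graphs.

\begin{definition}
A \emph{$k$-matchoid} on a finite set $E$ is a family of matroids $M_j$ with ground sets $E_j\subseteq E$ such that every element lies in at most $k$ of the sets $E_j$. A set $S\subseteq E$ is \emph{feasible} if $S\cap E_j$ is independent in $M_j$ for all $j$. Given independence oracles and weights $w\colon E\to\mathbb{Q}_{\ge0}$, the goal is a feasible set of maximum weight. \emph{Weighted $k$-matroid intersection} is the case of $k$ matroids with ground set $E$.
\end{definition}

Lee, Sviridenko and Vondr\'ak gave a $(k-1+\eps)$-approximation for weighted $k$-matroid intersection \cite{LSV10} and a $(\frac k2+\eps)$-approximation for unit weights \cite{LSV13}. For $k=3$, Linhares, Olver, Swamy and Zenklusen \cite{LOSZ20} obtained ratio $2$, which equals the integrality gap of the natural linear program. There has been much recent progress for large $k$, but it does not reach the smallest cases. Whether weighted $3$-matroid intersection can be approximated within a factor below $2$ is stated as an open problem in \cite{CZ26}; see also \cite{ST26}.

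Thiery, Traub and Widmer \cite{TTW26} passed the factor $2$ for maximum-weight degree-bounded forests, where they achieve $\frac85$. Their pruning arguments rely on the graphic matroid being defined by the same graph as the degree bounds. We show that the factor $2$ can be passed with no assumption on the matroids.

\subsection{Our Contributions}

All our algorithms are deterministic and run in polynomial time for fixed $k$ and $\eps>0$. Our first result concerns local search on squared weights, which Berman \cite{Ber00} introduced for set packing.

\begin{theorem}\label{thm:matchoid}
The weighted $k$-matchoid problem admits a $(\frac{k+1}{2}+\eps)$-approximation.
\end{theorem}

For three matroids this only matches the known factor $2$. Our main result improves on it by using larger exchanges and the exponent $\frac54$.

\begin{theorem}\label{thm:main}
Weighted $3$-matroid intersection admits a $(\frac95+\eps)$-approximation.
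\end{theorem}

The analysis also covers degree bounds in non-bipartite graphs, although these are in general not an intersection of two matroids.

\begin{theorem}\label{thm:degree}
Let $M$ be a matroid on a weighted set $E$. Let $\mathcal H$ be a family of subsets of $E$, each with an upper bound, such that every element lies in at most two of them. There is a $(\frac95+\eps)$-approximation for finding a maximum-weight independent set of $M$ that satisfies all bounds.
\end{theorem}

This is the degree-bounded matroid independent set problem of Bai, B\'erczi and Siemelink \cite{BBS25} for hypergraphs of maximum degree $2$. It contains the maximum-weight properly colored forest problem. Finally, an idea of Ward \cite{War12} carries the guarantees over to submodular objectives.

\begin{corollary}\label{cor:submodular}
A monotone submodular function $f$ with $f(\emptyset)=0$, given by a value oracle, can be maximized within a factor $\frac{14}{5}+\eps$ over the intersection of three matroids, and within a factor $\frac{k+3}{2}+\eps$ over a $k$-matchoid.
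\end{corollary}

The following table compares these ratios, without the terms $\eps$, to the best earlier ones that we know.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $k=3$ & $k=4$ & $k=5$\\ \hline
weighted intersection \cite{LSV10,LOSZ20} & $2\to\mathbf{1.8}$ & $3\to\mathbf{2.5}$ & $4\to\mathbf{3}$\\
weighted matchoid \cite{CZ26,FW26} & $7/3\to\mathbf{2}$ & $3.25\to\mathbf{2.5}$ & $4.16\to\mathbf{3}$\\
setting of Theorem~\ref{thm:degree} \cite{CZ26} & $7/3\to\mathbf{1.8}$ & & \\
submodular, intersection \cite{LSV10} & $3\to\mathbf{2.8}$ & $4\to\mathbf{3.5}$ & $5\to\mathbf{4}$\\ \hline
\end{tabular}
\end{center}

We do not reach the ratio $\frac32+\eps$ known for three matroids with unit weights. For forests themselves, the ratio of \cite{TTW26} is better than that of Theorem~\ref{thm:degree}.

The main difficulty is that two feasible exchanges in a matroid need not be feasible together. There is thus no fixed conflict graph between a local optimum and an optimal solution. We replace it by \emph{tolls}. Given prices on the local optimum and an order on the optimal solution, every optimal element receives a toll in each matroid. Any set of optimal elements can make room for itself by paying its tolls. For Theorem~\ref{thm:matchoid}, we choose the orders so that Berman's claw exchanges can be carried out.

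For Theorem~\ref{thm:main}, we grow exchanges of large constant depth and use each matroid in only one direction. One matroid determines which elements enter, and the other two determine which elements leave. If no such exchange improves the solution, then the weights of the local optimum can be split into two parts, one for the first matroid and one shared by the other two. There are three choices for the first matroid, and combining the three splittings gives the factor $\frac95$.

\subsection{Related Work}

Singer and Thiery \cite{ST25} obtained ratio $\frac{k+1}{2\ln2}$ for weighted $k$-matroid intersection. This was improved to $(k+1)\ln 2+\eps$ by Feldman and Ward \cite{FW26} and to $\frac k2+o(k)$ in \cite{ST26}. These results extend to matroid $k$-parity, which we do not treat. Hajiaghayi and Mittal \cite{HM26} showed that the best possible ratio for $k$-matchoids is $(\frac14+o(1))k$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Their algorithm is better than ours for all sufficiently large $k$. Cong and Zhao \cite{CZ26} gave an LP-relative $(k-1+\frac1k)$-approximation for $k$-matchoids.

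For weighted $k$-set packing, Arkin and Hassin \cite{AH98} showed that local search on the original weights has ratio $k-1+\eps$. Berman \cite{Ber00} achieved $\frac{k+1}{2}+\eps$ with squared weights, and Berman and Krysta \cite{BK03} studied other exponents. For $k=3$, a sequence of improvements \cite{Neu21,TW23,TX26} led to ratio $\frac32+\eps$ \cite{WYY26}. Ward \cite{War12} extended Berman's approach to $k$-exchange systems, which include intersections of strongly base orderable matroids but not of general matroids.

Our conversion from powers of weights to weights follows Berman's, in the form given by Thiery and Ward \cite{TW23}. Tolls come from the usual greedy algorithm for submodular functions. They take the place of the exchange theorem of Greene and Magnanti \cite{GM75} in earlier analyses. Our splitting lemma is in the spirit of Frank's weight splitting for two matroids \cite{Fra81} and of the path exchanges in \cite{LSV10}.

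\section{Analysis of Local Search with Squared Weights}

In this section we describe the algorithm, introduce tolls, and prove Theorem~\ref{thm:matchoid}. For a function $c$ on a set $S$, we write $c(S)=\sum_{e\in S}c(e)$ and $S[c>t]=\{e\in S: c(e)>t\}$, and we define $S[c\le t]$ in the same way. We also write $\ph^\beta(S)=\sum_{e\in S}\ph(e)^\beta$.

\subsection{Algorithm}

We treat linear and submodular objectives together. Let $f$ be monotone and submodular with $f(\emptyset)=0$, and let $f(e\mid S)=f(S+e)-f(S)$. We may assume that all singletons are feasible and that one of them has positive value. Put $n=|E|$ and $u=\frac{\eps}{n}\max_e f(\{e\})$. The algorithm stores its solution as a sequence $S=(e_1,\dots,e_m)$ and uses the potential
\[
\Phi(S)=\sum_{l=1}^m\left\lfloor\left(\frac{f(e_l\mid\{e_1,\dots,e_{l-1}\})}{u}\right)^{1/\beta}\right\rfloor ,
\qquad\text{where }\beta\in\{\tfrac12,\tfrac45\}.
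\]
For a linear objective this is $\sum_{e\in S}w(e)^{1/\beta}$, up to scaling and rounding.

\begin{algorithm}[h]
\KwIn{A $k$-matchoid, an objective $f$, and parameters $\beta$, $L$, $\eps$.}
$S\gets$ the empty sequence\;
\While{deleting at most $kL$ elements and appending at most $L$ elements gives a feasible $S'$ with $\Phi(S')>\Phi(S)$}{$S\gets S'$\;}
\Return $S$
\caption{Local search on a power of the weights}\label{alg}
\end{algorithm}

The potential is an integer between $0$ and $n(n/\eps)^{1/\beta}$. Hence the algorithm runs in polynomial time for fixed $k$, $L$ and $\eps$. We use only the following property of its output.

\begin{definition}
Let $A,B$ be disjoint feasible sets and let $\ph\colon A\cup B\to\mathbb R_{\ge0}$. The pair $(A,B)$ is \emph{$L$-stable} for $\ph$ if $\ph(X)\le\ph(Y)$ whenever $X\subseteq B$, $|X|\le L$, $Y\subseteq A$, and $X\cup(A\setminus Y)$ is feasible.
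\end{definition}

\begin{proposition}\label{prop:reduction}
Let $S$ be the output of Algorithm~\ref{alg}, let $O$ be an optimal solution, and put $A=S\setminus O$ and $B=O\setminus S$. There is a function $\ph\colon A\cup B\to\mathbb Z_{\ge0}$ with the following properties.
\begin{enumerate}
\item After contracting $S\cap O$ in all matroids, $(A,B)$ is $L$-stable for $\ph$.
\item If $\ph^\beta(B)\le\rho\,\ph^\beta(A)$ for some $\rho\ge1$, then $(1-\eps)f(O)\le(\rho+1)f(S)$. If moreover $f$ is linear, then $(1-\eps)f(O)\le\rho f(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Append $B$ to the sequence $S$ in any order. Let $m(e)$ be the marginal value of $e$ with respect to its predecessors in this sequence, and set $\ph(e)=\lfloor(m(e)/u)^{1/\beta}\rfloor$.

Let $X\subseteq B$ and $Y\subseteq A$ be such that $|X|\le L$ and $X\cup(S\setminus Y)$ is feasible. By the augmentation property, at most $|X\cap E_j|$ elements of $Y$ need to be deleted for independence in $M_j$. We may therefore assume $|Y|\le kL$. Delete $Y$ from $S$ and append $X$ in the chosen order. By submodularity, every element $e$ of the new sequence has marginal value at least $m(e)$. The potential thus changes by at least $\ph(X)-\ph(Y)$. Since the algorithm has stopped, (i) follows.

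Subadditivity of $t\mapsto t^\beta$ gives $m(e)-u\le u\,\ph(e)^\beta\le m(e)$. Under the assumption of (ii), we get
\[
m(B)\le\rho\, m(A)+nu\le\rho\, m(A)+\eps f(O).
\]
The first claim follows from $f(O)\le f(S)+m(B)$ and $m(A)\le f(S)$. If $f$ is linear, then $m(A)=f(A)$ and $m(B)=f(B)$, and we add $f(S\cap O)$ to both sides.
\end{proof}

\subsection{Tolls}

Let $A,B$ be disjoint independent sets of a single matroid with rank function $r$. The nullity $\nu(Z)=|Z|-r(Z)$ is supermodular. Given prices $c\colon A\to\mathbb R_{\ge0}$, the cost of making room for $X\subseteq B$ is
\begin{equation}\label{eq:cost}
\cost^c(X)\coloneqq\min\{c(Y): Y\subseteq A,\ X\cup(A\setminus Y)\text{ independent}\}=\int_0^\infty\nu\big(X\cup A[c>t]\big)\,dt .
\end{equation}
To see the equality, extend $X$ greedily by elements of $A$ in order of decreasing price. Exactly $\nu(X\cup A[c>t])$ elements of $A[c>t]$ are rejected. In particular, the minimum is attained by a set of size $\nu(X\cup A)\le|X|$.

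\begin{definition}
Fix a linear order $\prec$ on $B$, and let $B_{\prec b}$ be the set of predecessors of $b$. The \emph{toll} of $b\in B$ is
\[
p^c(b)=\min\big\{t\ge0: b\notin\spn\big(B_{\prec b}\cup A[c>t]\big)\big\}.
\]
\end{definition}

The toll is either $0$ or the price of an element of $A$. For $t\ge0$, we have $p^c(b)\le t$ if and only if $b\notin\spn(B_{\prec b}\cup A[c>t])$.

\begin{lemma}\label{lem:toll}
For all prices $c,d$ and all $t,\delta,\theta\ge0$, the following hold.
\begin{enumerate}
\item The set $B[p^c\le t]\cup A[c>t]$ is independent, and $\cost^c(X)\le p^c(X)$ for all $X\subseteq B$.
\item If $c\le d+\delta$ pointwise, then $p^c\le p^d+\delta$ pointwise.
\item $p^c\big(B[p^d\le\theta]\big)\le c\big(A[d\le\theta]\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\subseteq A$, let $B^Z=\{b\in B: b\notin\spn(B_{\prec b}\cup Z)\}$. Then $B^Z\cup Z$ is a basis of $B\cup Z$, and $B[p^c\le t]=B^{A[c>t]}$. This gives the first part of (i). It also gives $\nu(X\cup A[c>t])\le|X[p^c>t]|$, and integrating over $t$ proves the second part. Statement (ii) follows from $A[c>t+\delta]\subseteq A[d>t]$.

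For (iii), let $Z=A[d>\theta]$ and $Z'=Z\cup A[c>t]$. We have $B^{Z'}\subseteq B^Z$, and no element with $p^c(b)>t$ lies in $B^{Z'}$. The number of such elements in $B^Z$ is therefore at most
\[
|B^Z|-|B^{Z'}|=r(B\cup Z)-r(B\cup Z')+|Z'\setminus Z|\le|Z'\setminus Z|.
\]
The set $Z'\setminus Z$ consists of the elements of $A[d\le\theta]$ with $c(a)>t$. Integrate over $t$.
\end{proof}

To pass from $\ph$ to $\ph^\beta$, we use the nonincreasing function $\psi(x)=\max\{x,1\}^{\beta-1}$. It satisfies $x\psi(x)=x^\beta$ for $x=0$ and for $x\ge1$. Concavity of $x^\beta$ gives
\begin{equation}\label{eq:tangent}
x^\beta\le\psi(\Lambda)\big((1-\beta)\Lambda+\beta x\big)\qquad\text{for all }x\ge0,\ \Lambda\ge1 .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $x,\ell$ be nonnegative functions on $B$, and let $y,\ph$ be nonnegative functions on $A$. If $x(B[\ell\le\theta])\le y(A[\ph\le\theta])+D$ for all $\theta\ge1$, then
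\[
\sum_{b\in B}\psi(\ell(b))\,x(b)\le\sum_{a\in A}\psi(\ph(a))\,y(a)+D .
\]
\end{lemma}

\begin{proof}
Integrate the assumption against the probability density $(1-\beta)\theta^{\beta-2}$ on $[1,\infty)$. The event $\theta\ge z$ has probability $\psi(z)$.
\end{proof}

Together with Lemma~\ref{lem:toll}(iii), this shows that for $\ell=p^\ph$ and all prices $c$,
\begin{equation}\label{eq:tollsum}
\sum_{b\in B}\psi(\ell(b))\,p^c(b)\le\sum_{a\in A}\psi(\ph(a))\,c(a).
\end{equation}

\subsection{Claw exchanges in matroids}

By Proposition~\ref{prop:reduction} with $\beta=\frac12$ and $L=k$, the next lemma implies Theorem~\ref{thm:matchoid} and the second part of Corollary~\ref{cor:submodular}.

\begin{lemma}\label{lem:claw}
If $(A,B)$ is $k$-stable in a $k$-matchoid for an integer-valued $\ph$, then $\ph^{1/2}(B)\le\frac{k+1}{2}\,\ph^{1/2}(A)$.
\end{lemma}

\begin{proof}
Let $A_j=A\cap E_j$ and $B_j=B\cap E_j$. Given orders $\prec_j$ on the sets $B_j$, let $\ell_j$ be the tolls in $M_j$ for the prices $\ph$. Define
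\[
s(b)=\sum_{j:\,b\in E_j}\ell_j(b)-\ph(b)\qquad\text{and}\qquad\gamma_j(b)=\ell_j(b)-s(b).
\]
Note that $\gamma_j$ does not depend on $\prec_j$. Stability for $X=\{b\}$ and Lemma~\ref{lem:toll}(i) give $s(b)\ge0$. If $b\notin\spn_j(A_j)$, then inserting $b$ costs nothing in $M_j$, and the same argument gives $\gamma_j(b)\le0$.

\medskip\noindent\textbf{Choosing the orders.}
We claim that the orders can be chosen so that every $\gamma_j$ is nonincreasing along $\prec_j$. Choose them to maximize $\sum_b s(b)^2$. Subject to this, minimize the number of inversions, that is, of triples $(j,b,b')$ with $b\prec_j b'$ and $\gamma_j(b)<\gamma_j(b')$.

If there is an inversion, there is one in which $b$ and $b'$ are consecutive. Swap them. Only $\ell_j(b)$ and $\ell_j(b')$ can change, and $\ell_j(b)$ cannot decrease. For each $t$, the number of these two tolls that are at most $t$ is the rank of $\{b,b'\}$ after contracting $A_j[\ph>t]$ and their common predecessors. This number is not affected by the swap. So either no toll changes, or $(\ell_j(b),\ell_j(b'))$ changes from $(x,y)$ to $(y,x)$ with $x<y$. In the first case the number of inversions drops. In the second case $\sum_b s(b)^2$ grows by $2(y-x)(\gamma_j(b')-\gamma_j(b))>0$. Both contradict our choice.

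\medskip\noindent\textbf{The exchange at $a\in A$.}
For each $j$ with $a\in E_j$, let $z_j$ be the first element of $B_j$ outside $\spn_j(A_j-a)$. Put $g_j(a)=\max\{\gamma_j(z_j),0\}$, and put $g_j(a)=0$ if there is no such element. We claim that
\begin{equation}\label{eq:claw}
\sum_{j:\,a\in E_j}g_j(a)\le\ph(a).
\end{equation}
Let $J=\{j: a\in E_j,\ g_j(a)>0\}$ and $X=\{z_j: j\in J\}$, so $|X|\le k$. Fix $j\in J$ and $t\ge0$. The set
\[
\big(A_j[\ph>t]-a\big)\cup B_j[\ell_j\le t]\cup\{z_j\}
\]
is independent in $M_j$. Indeed, add its elements from $B_j$ in the order $\prec_j$. When $z_j$ is added, all earlier elements lie in $\spn_j(A_j-a)$ and $z_j$ does not. Every other element is unspanned when it is added, by the definition of its toll.

By \eqref{eq:cost} applied to $A_j-a$, once $a$ is deleted, making room for $X\cap E_j$ in $M_j$ costs at most $\ell_j(X\cap E_j)-\ell_j(z_j)$. For $j\notin J$ it costs at most $\ell_j(X\cap E_j)$. Stability gives
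\[
\ph(X)\le\ph(a)+\ph(X)+s(X)-\sum_{j\in J}\ell_j(z_j).
\]
Since $s\ge0$, we have $s(X)\le\sum_{j\in J}s(z_j)$, even if some $z_j$ coincide. This proves \eqref{eq:claw}.

\medskip\noindent\textbf{Summing up.}
Fix $j$ and $t,\theta\ge0$, and let $b\in B_j$ have $\gamma_j(b)>t$. Then $b\in\spn_j(A_j)$. If $b\notin\spn_j(A_j-a)$, then $g_j(a)\ge\gamma_j(b)>t$ by the choice of $\prec_j$. Considering the fundamental circuit of $b$, we see that $A_j[g_j>t]$ spans $b$. As $B_j[\ell_j\le\theta]\cup A_j[\ph>\theta]$ is independent, the number of such $b$ with $\ell_j(b)\le\theta$ is at most $|A_j[g_j>t]\setminus A_j[\ph>\theta]|$. Writing $\gamma_j^+=\max\{\gamma_j,0\}$ and integrating over $t$, we get
\begin{equation}\label{eq:clawcount}
\gamma_j^+\big(B_j[\ell_j\le\theta]\big)\le g_j\big(A_j[\ph\le\theta]\big).
\end{equation}

Let $b\in B$ have $\ph(b)>0$, and let $\Lambda=\ell_i(b)$ be its largest toll. Since $s(b)\ge0$, this is a positive integer. We have $\ph(b)=\gamma_i(b)+\sum_{j\ne i}\ell_j(b)$, so \eqref{eq:tangent} and the monotonicity of $\psi$ give
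\[
2\ph(b)^{1/2}\le\psi(\Lambda)\big(\Lambda+\ph(b)\big)\le\sum_{j:\,b\in E_j}\psi(\ell_j(b))\big(\ell_j(b)+\gamma_j^+(b)\big).
\]
Sum over $b$. Apply \eqref{eq:tollsum} with $c=\ph$, then Lemma~\ref{lem:sum} with \eqref{eq:clawcount}, and finally \eqref{eq:claw}. This yields
\[
2\ph^{1/2}(B)\le\sum_{a\in A}\psi(\ph(a))\sum_{j:\,a\in E_j}\big(\ph(a)+g_j(a)\big)\le(k+1)\,\ph^{1/2}(A).\qedhere
\]
\end{proof}

\section{Improving on Squared Weights}

We now consider three matroids $M_1,M_2,M_3$ on a common ground set. Sections~\ref{sec:split} and~\ref{sec:grow} show that the weights of a stable pair can be split between the matroids. We derive Theorem~\ref{thm:main} in Section~\ref{sec:factor} and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}.

\subsection{Splitting the weights}\label{sec:split}

Fix one arbitrary order on $B$. Let $p_j^c$ and $\cost_j^c$ denote the tolls and costs in $M_j$.

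\begin{lemma}\label{lem:split}
For all $N\ge1$ and $\eta\in(0,1)$ there is an integer $L\ge1$ with the following property. Let $(A,B)$ be $L$-stable for $\ph\colon A\cup B\to[1,N]$, and let $i\in\{1,2,3\}$. Then there are prices $c$ on $A$ with $0\le c\le\ph$ and a function $\gamma\colon B\to\mathbb R_{\ge0}$ such that
\begin{enumerate}
\item $\ph(b)\le\eta+\gamma(b)+\sum_{j\ne i}p_j^c(b)$ for all $b\in B$, and
\item $\gamma(X)\le(\ph-c)(A[\ph\le\theta])+\eta|A|$ for all $\theta\ge0$ and all $X\subseteq B$ such that $X\cup A[\ph>\theta]$ is independent in $M_i$.
\end{enumerate}
\end{lemma}

One can think of $\gamma(b)$ as the profit of $b$ after it has paid its tolls in the other two matroids. The price $c(a)$ is the loss from deleting $a$, reduced by the profit available from refilling its place in $M_i$. Lower prices raise the profits, which lowers the prices further. We follow this process in small steps, with the parameters
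\[
\mu=\frac{\eta}{6N},\qquad\delta=\frac{\eta\mu}{48},\qquad T=\Big\lceil\frac{N^2}{\delta\eta}\Big\rceil,\qquad L=3^T.
\]

First we make $A$ span $B$ in $M_i$. Take a maximal set $D\subseteq B$ such that $A\cup D$ is independent in $M_i$. For each element of $D$, create a dummy element of weight $\ph=0$ that is parallel to it in $M_i$ and is a coloop in the other two matroids. Let $\bar A$ consist of $A$ and the dummies. Then $\bar A$ is feasible and spans $B$ in $M_i$, and $(\bar A,B)$ is $L$-stable. The dummies will always have price $0$, so they do not affect $p_j^c$ or $\cost_j^c$.

For $\gamma\colon B\to\mathbb R_{\ge0}$ and $Y\subseteq\bar A$, the largest profit from refilling the place of $Y$ in $M_i$ is
\begin{align}
\gain^\gamma(Y)&\coloneqq\max\{\gamma(X): X\subseteq B,\ X\cup(\bar A\setminus Y)\text{ independent in }M_i\}\notag\\
&=\int_0^\infty\Big(r_i\big(B[\gamma>t]\cup(\bar A\setminus Y)\big)-|\bar A\setminus Y|\Big)\,dt.\label{eq:gain}
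\end{align}
The equality again follows from the greedy algorithm. Every set $X$ in the maximum has $|X|\le|Y|$, because $\bar A$ spans $B$. In particular, $\gain^\gamma(\emptyset)=0$.

Order $\bar A$ by nonincreasing $\ph$, and define the \emph{refund} of $a\in\bar A$ as
\[
q^\gamma(a)=\min\big\{t\ge0: a\notin\spn_i\big(\bar A_{\prec a}\cup B[\gamma>t]\big)\big\}.
\]
This is a toll with the roles of the two sets exchanged, so Lemma~\ref{lem:toll}(ii) applies to it.

\begin{lemma}\label{lem:refund}
We have $\gain^\gamma(Y)\ge q^\gamma(Y)$ for all $Y\subseteq\bar A$, with equality for $Y=\bar A[\ph\le\theta]$.
\end{lemma}

\begin{proof}
Build $Y$ by adding its elements from last to first. Suppose that adding $a$ produces the set $Y'$. By \eqref{eq:gain}, the gain grows by the measure of those $t$ for which $a\in\spn_i(B[\gamma>t]\cup(\bar A\setminus Y'))$. Since $\bar A\setminus Y'\supseteq\bar A_{\prec a}$, this is at least $q^\gamma(a)$. If $Y$ is a final segment of the order, then $\bar A\setminus Y'=\bar A_{\prec a}$.
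\end{proof}

Starting from $c_0=\ph$, define for $s=0,1,\dots$
\begin{align*}
\gamma_s(b)&=\max\Big\{0,\ \ph(b)-\eta-\sum_{j\ne i}p_j^{c_s}(b)\Big\},\qquad q_s=q^{\gamma_s},\\
c_{s+1}(a)&=\max\big\{c_s(a)-\delta,\ \ph(a)-q_s(a),\ 0\big\}.
\end{align*}
The prices never increase. Indeed, $c_1\le c_0$. If $c_s\le c_{s-1}$, then two applications of Lemma~\ref{lem:toll}(ii) give $q_s\ge q_{s-1}$, and hence $c_{s+1}\le c_s$. Thus
\begin{equation}\label{eq:invariant}
0\le c_s-c_{s+1}\le\delta\qquad\text{and}\qquad c_{s+1}+q_s\ge\ph .
\end{equation}
Stability enters through the following lemma, which we prove in Section~\ref{sec:grow}.

\begin{lemma}\label{lem:grow}
For all $s\le T$ and $a\in\bar A$, we have $q_s(a)\le\ph(a)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Since $c_0(\bar A)\le N|A|$, there is an $s<T$ with $(c_s-c_{s+1})(\bar A)\le N|A|/T$. We take $c=c_s$ and $\gamma=\gamma_s$, so (i) holds by definition.

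Let $e=c_s+q_s-\ph$. By \eqref{eq:invariant} and Lemma~\ref{lem:grow}, we have $0\le e\le N$ and
\[
c_s-c_{s+1}=\min\{\delta,e\}\ge\delta e/N .
\]
Hence $e(\bar A)\le N^2|A|/(\delta T)\le\eta|A|$. For $X$ as in (ii), Lemma~\ref{lem:refund} now gives
\[
\gamma(X)\le\gain^\gamma\big(\bar A[\ph\le\theta]\big)=q_s\big(\bar A[\ph\le\theta]\big)\le(\ph-c)\big(A[\ph\le\theta]\big)+\eta|A|.\qedhere
\]
\end{proof}

\subsection{Growing an exchange}\label{sec:grow}

To prove Lemma~\ref{lem:grow}, we delete $a$ and then alternate between refilling in $M_i$ and making room in the other two matroids. Meanwhile we run the prices backwards from $c_s$ to $c_0=\ph$. Choices made at old prices need not be optimal at the current ones. The next lemma shows that they can still be extended well.

\begin{lemma}\label{lem:extend}
Let $X\subseteq B$ and $Y\subseteq\bar A$.
\begin{enumerate}
\item Let $X\cup(\bar A\setminus Y)$ be independent in $M_i$ and let $Y\subseteq Y'\subseteq\bar A$. There is a set $P\subseteq B[\gamma>0]\setminus X$ such that $X\cup P\cup(\bar A\setminus Y')$ is independent in $M_i$ and
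\[
\gamma(P)\ge\gain^\gamma(Y')-\gain^\gamma(Y).
\]
\item Let $X\cup(\bar A\setminus Y)$ be independent in $M_j$ and let $X\subseteq X'\subseteq B$. There is a set $Z\subseteq\bar A\setminus Y$ with $|Z|\le|X'\setminus X|$ such that $X'\cup(\bar A\setminus(Y\cup Z))$ is independent in $M_j$ and
\[
c(Z)\le\cost_j^c(X')-\cost_j^c(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $K=\bar A\setminus Y$, $K'=\bar A\setminus Y'$ and $G=B[\gamma>t]$. Extend $X\cup K'$ greedily by elements of positive profit, in order of decreasing profit, and let $P$ be the set of added elements. By submodularity and because $X\cup K$ is independent,
\begin{align*}
|P\cap G|&=r_i(G\cup X\cup K')-|X|-|K'|\\
&\ge r_i(G\cup X\cup K)+r_i(G\cup K')-r_i(G\cup K)-|X|-|K'|\\
&\ge\big(r_i(G\cup K')-|K'|\big)-\big(r_i(G\cup K)-|K|\big).
\end{align*}
Integrate over $t$ and use \eqref{eq:gain}.

For (ii), let $Z$ be the greedy minimizer in \eqref{eq:cost} for the sets $X'$ and $\bar A\setminus Y$. Then $|Z|=\nu_j(X'\cup(\bar A\setminus Y))\le|X'\setminus X|$. For $C=\bar A[c>t]$, supermodularity and $\nu_j(X\cup(C\setminus Y))=0$ give
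\[
\nu_j\big(X'\cup(C\setminus Y)\big)\le\nu_j(X'\cup C)-\nu_j(X\cup C).
\]
Integrate over $t$ and use \eqref{eq:cost}.
\end{proof}

Each change of prices causes an error proportional to $\delta$ times the current size of the exchange. While the exchange grows geometrically, these errors have a small sum. Once it stops growing geometrically, few refunds are outstanding, and we can afford to give them up.

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
We may assume $q_s(a)>0$. Put $X_{-1}=Y_{-1}=\emptyset$ and $Y_0=\{a\}$. Stage $h=0,1,\dots$ uses the index $v=s-h$ and consists of two steps.
\begin{itemize}
\item Apply Lemma~\ref{lem:extend}(i) to $X_{h-1}$ and $Y_{h-1}\subseteq Y_h$ with profits $\gamma_v$. Call the resulting set $P_h$, and let $X_h=X_{h-1}\cup P_h$.
\item For both $j\ne i$, apply Lemma~\ref{lem:extend}(ii) to $Y_h$ and $X_{h-1}\subseteq X_h$ with prices $c_v$. Add both resulting sets to $Y_h$ to obtain $Y_{h+1}$.
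\end{itemize}
After stage $h$, the set $X_h\cup(\bar A\setminus Y_h)$ is independent in $M_i$, and $X_h\cup(\bar A\setminus Y_{h+1})$ is feasible. So the next stage is well defined. Write $Q_h=Y_h\setminus Y_{h-1}$. We stop after the first stage $H$ with $H=s$ or $|Q_{H+1}|\le\mu|Y_H|$.

\medskip\noindent\textbf{Size of the exchange.}
We have $|X_h|\le|Y_h|$ and $|Y_{h+1}|\le1+2|X_h|$. Thus $|X_H|\le3^H\le L$, and stability gives
\begin{equation}\label{eq:stable}
\ph(X_H)\le\ph(Y_{H+1}).
\end{equation}
The set $P_0$ is nonempty, since $\gain^{\gamma_s}(\{a\})\ge q_s(a)>0$. Moreover, $|Y_h|<|Q_{h+1}|/\mu$ for $h<H$. Therefore
\begin{equation}\label{eq:sizes}
|Y_H|\le3|X_H|\qquad\text{and}\qquad\sum_{h<H}|Y_h|\le\frac{|Y_H|}{\mu}.
\end{equation}

\noindent\textbf{Weight of the exchange.}
Define
\[
\sigma_v(X,Y)=\big(\gain^{\gamma_v}(Y)-q_v(Y)\big)+\sum_{j\ne i}\big(p_j^{c_v}(X)-\cost_j^{c_v}(X)\big).
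\]
This is nonnegative by Lemmas~\ref{lem:refund} and~\ref{lem:toll}(i), and $\sigma_v(\emptyset,\emptyset)=0$.

When $v$ changes by one, every price and every toll $p_j^{c_v}(b)$ changes by at most $\delta$. Every profit and every refund then changes by at most $2\delta$. The optima defining $\cost_j(X)$ and $\gain(Y)$ are attained by sets of size at most $|X|$ and $|Y|$, respectively. Hence
\begin{equation}\label{eq:lipschitz}
|\sigma_v(X,Y)-\sigma_{v-1}(X,Y)|\le4\delta\big(|X|+|Y|\big).
\end{equation}

Consider stage $h$ and let $v=s-h$. All elements of $P_h$ have positive profit. By the definition of $\gamma_v$ and Lemma~\ref{lem:extend},
\begin{align*}
\ph(P_h)&=\eta|P_h|+\gamma_v(P_h)+\sum_{j\ne i}p_j^{c_v}(P_h)\\
&\ge\eta|P_h|+q_v(Q_h)+c_v(Q_{h+1})+\sigma_v(X_h,Y_h)-\sigma_v(X_{h-1},Y_{h-1}).
\end{align*}
We sum this over $h=0,\dots,H$. By \eqref{eq:lipschitz} and \eqref{eq:sizes}, the terms involving $\sigma$ add up to
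\[
\sigma_{s-H}(X_H,Y_H)+\sum_{h<H}\big(\sigma_{s-h}-\sigma_{s-h-1}\big)(X_h,Y_h)\ \ge\ -8\delta\sum_{h<H}|Y_h|\ \ge\ -\frac{\eta}{2}|X_H| .
\]
The set $Q_0=\{a\}$ contributes $q_s(a)$. For $1\le h\le H$, the set $Q_h$ contributes $(c_{s-h+1}+q_{s-h})(Q_h)$, which is at least $\ph(Q_h)$ by \eqref{eq:invariant}. The last set contributes
\[
c_{s-H}(Q_{H+1})\ge\ph(Q_{H+1})-\frac\eta2|X_H|.
\]
For $H=s$ this holds because $c_0=\ph$. Otherwise it holds because $\ph(Q_{H+1})\le N\mu|Y_H|\le\frac\eta2|X_H|$.

The terms $\eta|P_h|$ add up to $\eta|X_H|$ and cover both losses. We conclude that
\[
\ph(X_H)\ge q_s(a)+\ph(Y_{H+1})-\ph(a).
\]
Together with \eqref{eq:stable}, this gives $q_s(a)\le\ph(a)$.
\end{proof}

\subsection{Determining the approximation factor}\label{sec:factor}

From now on $\beta=\frac45$. We first combine the three splittings for weights in a bounded range.

\begin{lemma}\label{lem:bounded}
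Let $N,\eta,L$ be as in Lemma~\ref{lem:split}, and let $(A,B)$ be $L$-stable for $\ph\colon A\cup B\to[1,N]$. Then
\[
(5-4\eta)\,\ph^\beta(B)\le(9+6\eta)\,\ph^\beta(A).
\]
\end{lemma}

\begin{proof}
Let $c^{(i)}$ and $\gamma^{(i)}$ be given by Lemma~\ref{lem:split} for $i=1,2,3$. Write $p_j^{(i)}$ for the tolls in $M_j$ at prices $c^{(i)}$, and let $\ell_j=p_j^\ph$. By Lemma~\ref{lem:toll}(ii), we have $p_j^{(i)}\le\ell_j$.

Fix $b\in B$, and let $\Lambda=\ell_{i^*}(b)$ be the largest of the three tolls $\ell_j(b)$. Stability for $X=\{b\}$ shows that $\Lambda>0$, so $\Lambda\ge1$. Add the three inequalities of Lemma~\ref{lem:split}(i), and add the one for $i^*$ a second time. In this second copy, bound $p_j^{(i^*)}$ by $\ell_j$. We obtain
\[
4\ph(b)\le4\eta+2\sum_{j}\gamma^{(j)}(b)+\sum_j\sum_{i\ne j}p_j^{(i)}(b)+\sum_{j\ne i^*}\ell_j(b).
\]
By \eqref{eq:tangent}, we have $5\ph(b)^\beta\le\psi(\Lambda)(\Lambda+4\ph(b))$. Since $\psi(\Lambda)\le\psi(\ell_j(b))\le1$ for all $j$, it follows that
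\begin{equation}\label{eq:perb}
5\ph(b)^\beta\le4\eta+\sum_{j=1}^3\psi(\ell_j(b))\Big(\ell_j(b)+2\gamma^{(j)}(b)+\sum_{i\ne j}p_j^{(i)}(b)\Big).
\end{equation}

The set $B[\ell_j\le\theta]\cup A[\ph>\theta]$ is independent in $M_j$. Thus Lemma~\ref{lem:split}(ii) and Lemma~\ref{lem:sum} give
\[
\sum_{b\in B}\psi(\ell_j(b))\,\gamma^{(j)}(b)\le\sum_{a\in A}\psi(\ph(a))\big(\ph(a)-c^{(j)}(a)\big)+\eta|A|.
\]
Sum \eqref{eq:perb} over $b$, and bound the remaining terms by \eqref{eq:tollsum}. Each $c^{(i)}$ is used in two matroids, so the prices cancel:
\begin{align*}
5\ph^\beta(B)&\le4\eta|B|+6\eta|A|+\sum_{a\in A}\psi(\ph(a))\sum_{i=1}^3\Big(\ph(a)+2\big(\ph(a)-c^{(i)}(a)\big)+2c^{(i)}(a)\Big)\\
&=4\eta|B|+6\eta|A|+9\ph^\beta(A).
\end{align*}
Finally, $|A|\le\ph^\beta(A)$ and $|B|\le\ph^\beta(B)$.
\end{proof}

A standard shifting argument removes the dependence of $L$ on the range of the weights.

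\begin{theorem}\label{thm:gap}
For every $\eps>0$ there is an $L$ such that every pair $(A,B)$ that is $L$-stable for $\ph$ in an intersection of three matroids satisfies $\ph^{4/5}(B)\le(\frac95+\eps)\,\ph^{4/5}(A)$.
\end{theorem}

\begin{proof}
Let $R\ge4$ and $m\ge3$ be integers and let $\eta\in(0,1)$. Take $L$ from Lemma~\ref{lem:split} for $N=R^m$. The \emph{class} of an element $e$ with $\ph(e)>0$ is $\lfloor\log_R\ph(e)\rfloor$. Partition the integers into blocks of $m$ consecutive classes. For one of the $m$ ways of doing so, the elements of $B$ in the first or last class of a block contribute at most $\frac2m\ph^\beta(B)$ to $\ph^\beta(B)$. We fix this partition.

Consider a block $I=\{z,\dots,z+m-1\}$. Let $A_I$ be the set of elements of $A$ with class in $I$. Let $A_I^+$ be the set of those with higher class, and let $A_I^-$ be the rest of $A$. Let $B_I$ be the set of elements of $B$ with class in $\{z+1,\dots,z+m-2\}$. By augmenting $A_I^+$ from $B_I$ in each matroid, we find $B_I'\subseteq B_I$ such that $B_I'\cup A_I^+$ is feasible and $|B_I\setminus B_I'|\le3|A_I^+|$. If $I$ is the $d$-th block below that of $a\in A$, then $\ph(b)\le R^{-d}\ph(a)$ for all $b\in B_I$. Hence
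\begin{equation}\label{eq:lost}
\sum_I\ph^\beta(B_I\setminus B_I')\le3\sum_{d\ge1}R^{-\beta d}\,\ph^\beta(A)=\frac{3}{R^\beta-1}\,\ph^\beta(A).
\end{equation}

Let $X\subseteq B_I'$ and $Y\subseteq A_I$ be such that $|X|\le L$ and $X\cup(A_I\setminus Y)\cup A_I^+$ is feasible. By augmentation from $A\setminus Y$ in each matroid, we can add all but at most $3|X|$ elements of $A_I^-$ and stay feasible. Elements of $A_I^-$ have weight below $R^z$, and elements of $X$ have weight at least $R^{z+1}$. Stability therefore gives $\ph(X)\le\ph(Y)+\frac3R\ph(X)$.

So, after contracting $A_I^+$, the pair $(A_I,B_I')$ is $L$-stable for the weights $R^{-z}\ph$ on $A_I$ and $(1-\frac3R)R^{-z}\ph$ on $B_I'$. These weights lie in $[1,N]$. We apply Lemma~\ref{lem:bounded} to every block and add \eqref{eq:lost}, which yields
\[
\Big(1-\frac2m\Big)\ph^\beta(B)\le\left(\frac{9+6\eta}{5-4\eta}\Big(1-\frac3R\Big)^{-\beta}+\frac3{R^\beta-1}\right)\ph^\beta(A).
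\]
The claim follows for $R$, $m$ and $1/\eta$ large enough in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the first part of Corollary~\ref{cor:submodular}]
Run Algorithm~\ref{alg} with $k=3$, $\beta=\frac45$, and $L$ from Theorem~\ref{thm:gap}. Apply Proposition~\ref{prop:reduction} with $\rho=\frac95+\eps$ and rescale $\eps$.
\end{proof}

The resulting $L$ is doubly exponential in $O(\frac1\eps\log\frac1\eps)$. We have not tried to optimize it.

\begin{remark}
The constant in Theorem~\ref{thm:gap} cannot be lowered below $2^{4/5}>1.74$, as an example in the style of \cite{AH98} shows. Take a cubic bipartite graph with sides $A,B$ and girth larger than $2L$. Split its edges into three perfect matchings, and view each as a partition matroid on $A\cup B$. Every set $X\subseteq B$ with $|X|\le L$ has at least $2|X|$ neighbors, because its $3|X|$ incident edges form a forest. So $(A,B)$ is $L$-stable for $\ph=1$ on $A$ and $\ph=2$ on $B$, while $|A|=|B|$.
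\end{remark}

\subsection{Degree-bounded independent sets}\label{sec:degree}

The analysis only compares two solutions. On their symmetric difference, the degree bounds can be replaced by two partition matroids.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The constraints form a $3$-matchoid, consisting of $M$ and a uniform matroid on each set in $\mathcal H$. Run Algorithm~\ref{alg} with the parameters of Theorem~\ref{thm:main}, and let $S,O,A,B,\ph$ be as in Proposition~\ref{prop:reduction}.

For each $U\in\mathcal H$, choose a matching of size $\min\{|A\cap U|,|B\cap U|\}$ between $A\cap U$ and $B\cap U$. These matchings form a bipartite multigraph of maximum degree at most $2$, so its edges split into two matchings. Each of the two defines a partition matroid on $A\cup B$, in which a set is independent if it contains no matched pair. Let $M_1,M_2$ be these matroids, and let $M_3$ be the restriction of $M/(S\cap O)$ to $A\cup B$. Both $A$ and $B$ are independent in all three.

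Let $X\subseteq B$ and $Y\subseteq A$ be such that $X\cup(A\setminus Y)$ is independent in $M_1,M_2,M_3$, and put $S'=X\cup(S\setminus Y)$. Then $S'$ is independent in $M$. Fix $U\in\mathcal H$. Every element of $X$ covered by the matching for $U$ has its partner in $Y\cap U$. The number of uncovered elements of $B\cap U$ is $\max\{0,|O\cap U|-|S\cap U|\}$. Hence $|S'\cap U|\le\max\{|S\cap U|,|O\cap U|\}$, and $S'$ satisfies all bounds.

It follows that $(A,B)$ is $L$-stable in the intersection of $M_1,M_2,M_3$. Theorem~\ref{thm:gap} and Proposition~\ref{prop:reduction}(ii) complete the proof.
\end{proof}

\end{document}
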